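\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\ee}{\mathbf e}
\newcommand{\nn}{\mathbf n}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\Tr}{\operatorname{Tr}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Equipartition of large deviations]
{Stochastic 3D Navier--Stokes equations:\\ Equipartition of large deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 60H15, 60F10; Secondary 35Q30, 76D06, 76F55}
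\keywords{3D Navier--Stokes equations, stationary Leray solutions, large deviations,
instantons, energy flux, feedback stabilization}

\begin{abstract}
We study stationary Leray solutions of the Navier--Stokes equations on the
three-dimensional torus, driven by a white in time force whose spectrum decays like a
high power of the wave number. At every viscosity we find the exact logarithmic tails of
the energy, of the energy in any set of Fourier modes, and of the energy flux through any
wave number beyond the forcing scale. All these tails coincide. Each mode, however weakly
forced, has the large deviations of a Gibbs state at the temperature of the hottest mode.
This is false in two dimensions. The proof constructs asymptotically optimal fluctuations
and stabilizes them against the noise at negligible cost.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Rare fluctuations of a randomly stirred fluid are usually described by the
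Wentzell--Freidlin action. Chueshov and Millet \cite{CM} justified this description, for
small noise and on bounded time intervals, in an abstract class which contains the 2D
Navier--Stokes, MHD and B\'enard systems, shell models and the 3D Leray $\alpha$-model.
Their theorem reduces the probability of a rare event to an optimal control problem. It
does not give the value of that problem, and its hypotheses exclude the 3D Navier--Stokes
equations.

Our purpose is to compute such values for the statistically stationary states of
\begin{equation}\label{NS0}
\partial_tu+u\cdot\nabla u+\nabla p=\nu\Delta u+\sqrt\e\,\dot W,\qquad
\operatorname{div}u=0,\qquad x\in\TT^3 .
\end{equation}
Let $q_k$ be the intensity of the noise at the wave vector $k$, and suppose that
$q_k\asymp|k|^{-2m}$ for some $m\ge5$. Without the nonlinear term the modes are
independent Gaussian variables, and the mode $k$ has a ``temperature'' proportional to
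$q_k/|k|^2$. Put $\beta=\min_k|k|^2/q_k$. Our main result (Theorem~\ref{main}) implies
that for all $\nu,\e>0$, every stationary Leray solution, and every nonempty symmetric
set $\Sigma$ of wave vectors,
\begin{equation}\label{intro}
\lim_{r\to\infty}\frac1{r^2}\log\PP\Big(\sum_{k\in\Sigma}|u_k|^2\ge r^2\Big)
=-\frac{\nu\beta}{\e}.
\end{equation}
The limit does not depend on $\Sigma$. A single remote pair of modes $\pm k$ has the same
tail as the total energy, whereas the linear equation would give it a rate of order
$|k|^{2m+2}$. The same constant governs the energy transferred in a given time through
any wave number beyond the forcing scale. We also obtain a full large deviation principle
(LDP) for the division of the energy between two complementary sets of modes, and we
identify the rate on an infinite dimensional cone of velocity fields. The estimates are
uniform in the noise intensity, so they also cover the small noise regime at high Reynolds
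number. No uniqueness, regularity or Markov property of the solutions is assumed.

\smallskip
In two dimensions, small noise large deviations of invariant measures were studied in
\cite{BC,Mar}; see \cite{LTZ} for a recent abstract treatment which includes the
hyperdissipative 3D system. There the rate is given by a variational formula. It becomes
explicit when the noise tends to space-time white noise \cite{BCF,CP}, a situation in
which a Gaussian measure is invariant. In three dimensions, Gess, Heydecker and Wu
\cite{GHW} obtained large deviation bounds for paths of Leray solutions driven by thermal
noise, which is again an equilibrium setting. For large scale forcing, minimizers of the
action (instantons) have been investigated formally \cite{FKLM,FL} and numerically
\cite{GGS,SGMG}. The upper bound in \eqref{intro} is the classical exponential energy
estimate (see \cite{KS}) with its constant kept. The new assertion is that this bound is
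attained, and by every mode. We know of no earlier exact tail asymptotics for stationary
solutions of \eqref{NS0}.

\smallskip
The lower bound has two ingredients. The first is a family of nearly optimal paths. Energy
is stored in the hottest mode by reversing its viscous decay. A weak transversal flow then
rearranges this parallel flow into another one, quickly enough to avoid viscous losses and
slowly enough to cost almost nothing. This is a nonlinear form of the lift-up effect
\cite{EP,Lan}. It relies on the fact that one component of a two-and-a-half dimensional
flow is a passive scalar, which was used for other purposes in \cite{DM,BDL}.

The second ingredient is needed because the noise is not small. These paths are in general
unstable and last for an unbounded number of turnover times, so the noise must be made to
stabilize them. Damping the determining modes and applying Girsanov's theorem is a standard
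device (see \cite{KS,GMR}). At amplitude $r$, however, it costs $r^{5/2}$ per unit time,
which exceeds the action $r^2$ that we want to measure. We bring the total cost down to
$o(r^2)$ by an anisotropic feedback and a Lyapunov functional adapted to the triangular
Orr--Sommerfeld--Squire system \cite{SH}. The functional differs from a multiple of the
energy by a smoothing quadratic form, so it can be used for Leray solutions.

\smallskip
Section~\ref{s2} presents the model and the exponential energy bound. In Section~\ref{s3}
we state the main theorem, construct the paths, and prove the theorem from a stabilization
result. That result is proved in the Appendix, Section~\ref{App}.

\section{Description of the model}\label{s2}

We equip $\TT^3=(\RR/2\pi\ZZ)^3$ with normalized Lebesgue measure. Let $H$ be the space of
real, divergence free, square integrable vector fields $u=\sum_{k\ne0}u_ke^{ik\cdot x}$,
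with norm $|u|^2=\sum|u_k|^2$. We call $|u|^2$ the energy. Let $A=-\Delta$,
$V=Dom(A^{1/2})$ and $\|u\|=|A^{1/2}u|$. Let $B(u_1,u_2)$ be the Leray projection of
$u_1\cdot\nabla u_2$. Writing $(\cdot,\cdot)$ for the scalar product and for dualities,
we have
\begin{equation}\label{as}
(B(u_1,u_2),u_3)=-(B(u_1,u_3),u_2),\qquad u_i\in V .
\end{equation}
For a symmetric set $\Sigma\subset\ZZ^3\setminus\{0\}$, $P_\Sigma$ denotes the projection
on the corresponding modes, and $P_n$ is the projection on $|k|\le n$. If $\psi$ is an
even real function on $\ZZ^3\setminus\{0\}$, then $\psi(D)$ multiplies $u_k$ by $\psi(k)$.

\subsection{Stochastic model}
Let $W$ be a Wiener process in $H$ with covariance $Q$, where $(Qu)_k=q_ku_k$. We write
$|h|_0=|Q^{-1/2}h|$ for its Cameron--Martin norm. The first of the following conditions
is always assumed.

\medskip\noindent\textbf{Condition (C1):} {\it $q_k=q_{-k}>0$ for all $k\neq0$, and
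$\sum q_k<\infty$.}

\smallskip\noindent\textbf{Condition (C2):} {\it There are $m\ge5$ and $C\ge1$ such that
$C^{-1}|k|^{-2m}\le q_k\le C|k|^{-2m}$.}

\medskip\noindent
We fix a \emph{hottest mode} $k_*$, that is, a minimizer of $|k|^2/q_k$, and set
\[
\lambda_*=|k_*|^2,\qquad \beta=\lambda_*/q_{k_*}.
\]
Thus $\beta(Qu,u)\le\|u\|^2$. Replacing $u(t)$ by $\nu^{-1}u(t/\nu)$ changes the parameters
$(\nu,\e)$ of \eqref{NS0} into $(1,\e/\nu^3)$. Hence it suffices to consider
\begin{equation}\label{NS}
du+[Au+B(u,u)]\,dt=\sqrt\e\,dW,\qquad \e>0 .
\end{equation}
In these units the amplitude of a flow is its Reynolds number.

\begin{defn}\label{sol}
A \emph{stationary Leray solution} consists of a filtered probability space satisfying the
usual conditions, a $Q$-Wiener process $W$ on it, and an adapted stationary process $u$
with the following properties.

(i) The paths of $u$ are weakly continuous in $H$, belong to $L^2_{loc}([0,\infty);V)$ and
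satisfy \eqref{NS} in the sense of distributions.

(ii) There is an adapted c\`adl\`ag process $E$ such that, almost surely,
$E(t)\ge|u(t)|^2$ for all $t$, with equality for almost all $t$, and
\begin{equation}\label{energy}
dE\le\big(-2\|u\|^2+\e\Tr Q\big)\,dt+2\sqrt\e\,(u,dW).
\end{equation}
\end{defn}

An inequality between differentials means that the right side minus the left side is the
differential of a nondecreasing process.

\begin{remark}
Property (ii) is the usual almost sure energy inequality between almost all pairs of times,
$E(t)$ being the essential right limit of $|u|^2$ at $t$; compare \cite{Rom}. Such solutions
exist for every $\e$. Indeed, the stationary solutions of Flandoli and G\c atarek \cite{FG}
are limits of stationary Galerkin approximations. On a suitable probability space a
subsequence converges in $H$ at almost every time, the stochastic integrals converge, and
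the dissipation is lower semicontinuous. So the Galerkin energy identity gives (ii). By
Fubini's theorem and a shift of the time origin, we may and do assume that
$E(0)=|u(0)|^2$ almost surely.
\end{remark}

\subsection{A priori bound}

\begin{prop}\label{upper}
For $0<\lambda<\beta$ there is $C_\lambda=C(\lambda,Q)$ such that, for every $\e>0$, every
stationary Leray solution satisfies $\EE\exp(\lambda|u(0)|^2/\e)\le C_\lambda$. In
particular $\EE|u(0)|^2\le C\e$.
\end{prop}

\begin{proof}
Let $F=e^{\lambda E/\e}$. Since $F$ is an increasing function of $E$, the defect in
\eqref{energy} contributes with the favorable sign to It\^o's formula. Up to a local
martingale,
\[
dF\le\lambda F\Big[\Tr Q-\frac2\e\big(\|u\|^2-\lambda(Qu,u)\big)\Big]dt
\le\lambda F\Big[\Tr Q-2\Big(1-\frac\lambda\beta\Big)\frac E\e\Big]dt\le(C_\lambda-F)\,dt .
\]
Localization and Fatou's lemma give
$\EE[F(t)1_{\{F(0)\le n\}}]\le ne^{-t}+C_\lambda$. By stationarity, for every $j>0$,
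\[
\EE\big[j\wedge e^{\lambda|u(0)|^2/\e}\big]\le ne^{-t}+C_\lambda+j\,\PP(F(0)>n).
\]
Let $t$, then $n$, then $j$ tend to infinity.
\end{proof}

\begin{remark}\label{2D}
On $\TT^2$, under {\bf (C2)}, the same computation applies to the enstrophy and gives
$\EE\exp(\lambda\|u\|^2/\e)<\infty$ for $\lambda<1/\max_jq_j$. The tail rate of the mode $k$
is then at least $|k|^2/(\e\max_jq_j)$. Thus \eqref{intro} fails in two dimensions.
\end{remark}

\section{Large deviations}\label{s3}

Call a unit vector $\ee$ \emph{admissible} if it is orthogonal to $k_*$ and parallel to an
integer vector. Let $\vartheta_*(x)=\sqrt2\cos(k_*\cdot x)$, and let $\cU\subset H$ be the
set of fields
\[
\Phi=\vartheta\,\ee,\qquad \ee\ \text{admissible},\quad \ee\cdot\nabla\vartheta=0,\quad
\vartheta\ \text{equidistributed with}\ \vartheta_* .
\]
Every $\Phi\in\cU$ has $|\Phi|=1$. For each $k\ne0$ there is an admissible $\ee\perp k$,
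and then
\[
\Phi_k:=\sqrt2\cos(k\cdot x)\,\ee\in\cU .
\]

The large parameter is the amplitude $r$. The noise intensity $\e=\e_r>0$ may depend on
$r$, in either of two regimes:
\begin{itemize}
\item[{\bf (A)}] Condition {\bf (C2)} holds and $\e_r=O(r^{1/(20m)})$;
\item[{\bf (B)}] $r^{-1}\log\e_r\to-\infty$.
\end{itemize}
Regime {\bf (A)} includes every fixed $\e$. Regime {\bf (B)} is a small noise regime in
which only {\bf (C1)} is needed.

\begin{theorem}\label{main}
Assume {\bf (A)} or {\bf (B)}. For each $r$, let $u$ be any stationary Leray solution of
\eqref{NS} with $\e=\e_r$. Then the following statements hold as $r\to\infty$.

{\rm(i)} For every Borel set $F\subset H$ and every open set $O\subset H$,
\begin{align*}
\limsup\frac\e{r^2}\log\PP\big(u(0)\in rF\big)&\le-\beta\inf\{|y|^2:y\in F\},\\
\liminf\frac\e{r^2}\log\PP\big(u(0)\in rO\big)&\ge
-\beta\inf\{\rho^2:\rho>0,\ \Phi\in\cU,\ \rho\Phi\in O\}.
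\end{align*}

{\rm(ii)} For every bounded even multiplier $\psi\not\equiv0$,
\[
\lim\frac\e{r^2}\log\PP\big(|\psi(D)u(0)|\ge r\big)=-\frac\beta{\sup_k|\psi(k)|^2}.
\]

{\rm(iii)} If the symmetric set $\Sigma$ and its complement in $\ZZ^3\setminus\{0\}$ are
nonempty, then $r^{-2}\big(|P_\Sigma u(0)|^2,|u(0)-P_\Sigma u(0)|^2\big)$ satisfies the LDP
in $[0,\infty)^2$ with speed $r^2/\e$ and good rate function $I(x_1,x_2)=\beta(x_1+x_2)$.

{\rm(iv)} For every $n\ge|k_*|$ and $T>0$, the energy
$\Pi=2\int_0^T(B(u,u),P_nu)\,dt$ transferred through the wave number $n$ satisfies
\[
\lim\frac\e{r^2}\log\PP(\Pi\ge r^2)=-\beta .
\]
\end{theorem}

\begin{remark}
{\bf (1)} Formula \eqref{intro} is (ii) with $\psi=1_\Sigma$ and $\e$ fixed. Undoing the
scaling also gives a vanishing viscosity statement. Under {\bf (C2)}, if $\nu\to0$ and
$\e=O(\nu^3)$ in \eqref{NS0}, then
$\log\PP(|P_\Sigma u|\ge\rho)\sim-\nu\beta\rho^2/\e$ for each $\rho>0$.

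{\bf (2)} Assume {\bf (C2)}, and fix $\e$ and the solution. Taking
$\psi(k)=|e^{ik\cdot\xi}-1|$, we see that the norm of the increment $u(\cdot+\xi)-u$ has
tail rate $\beta/(4\e)$ for almost every $\xi$, however small. Taking
$\psi=|k|^{2\gamma}1_{\{\pm k\}}$ with $k$ large, we see that
$\EE\exp(\lambda|A^\gamma u|^2)=\infty$ for all $\lambda,\gamma>0$.

{\bf (3)} We do not prove a full LDP in $H$: the rate outside the closed cone generated by
$\cU$ remains open. Also, the size of $r$ needed in (ii) and (iv) depends on the wave
numbers involved, so the theorem makes no claim about typical values of the spectrum or of
the flux.
\end{remark}

We begin with the approximation of rearrangements by incompressible flows. This fact is
well known (see \cite{BG}), and we include a proof of the form that we use.

\begin{lemma}\label{rearr}
Let $\vartheta\ee\in\cU$ and $\eta>0$. There is a smooth field $Z(\tau,x)$,
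$\tau\in[0,1]$, with values in $H$ and vanishing for $\tau$ near $0$ and $1$, such that
$\ee\cdot Z=0$, $\ee\cdot\nabla Z=0$, and the solution of
\[
\partial_\tau\theta+Z\cdot\nabla\theta=0,\qquad\theta(0)=\vartheta_*,
\]
satisfies $|\theta(1)-\vartheta|_{L^2}<\eta$. Moreover $\theta(\tau)\ee\in\cU$ for all $\tau$.
\end{lemma}

\begin{proof}
Let $\gamma_1,\gamma_2$ be a basis of the lattice $\ZZ^3\cap\ee^\perp$. The map
$x\mapsto y=(\gamma_1\cdot x,\gamma_2\cdot x)\in\TT^2$ preserves measure, and the functions
invariant along $\ee$ are exactly the functions of $y$. For a smooth function $\mathcal H(y)$,
the field $\ee\times\nabla_x\mathcal H/(\ee\cdot(\gamma_1\times\gamma_2))$ belongs to $H$,
is orthogonal to $\ee$ and invariant along it, and induces the Hamiltonian flow of
$\mathcal H$ on $\TT^2$. So we work with Hamiltonian flows on $\TT^2$.

Divide $\TT^2$ into small equal squares and replace $\vartheta_*$ and $\vartheta$ by their
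averages on the squares. Monotone rearrangement is a contraction in $L^2$. Hence, for a fine
enough grid, some permutation of the squares carries the first step function as close as we
wish to the second. A permutation is a product of transpositions of adjacent squares. Since
measure preserving maps act isometrically, it remains to approximate the action of one such
transposition on a step function.

This action is that of $y\mapsto-y$ on the union $[-2d,2d]\times[-d,d]$ of the two squares.
The function $\mathcal H_j=((y_1/2)^{2j}+y_2^{2j})^{1/j}$ is even and homogeneous of degree
two. Therefore all its nonzero orbits have the same period, and its flow at half that period
is $y\mapsto-y$. Take the Hamiltonian $\phi(\mathcal H_j)$, where $\phi'$ is smooth, compactly
supported in $(0,d^2)$ and equal to $1$ on most of this interval. At half the period its flow
is the identity outside the rectangle. Inside, it equals $y\mapsto -y$ except on a set whose
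measure is arbitrarily small for suitable $j$ and $\phi$. Concatenate these flows and
reparametrize time. The last assertion holds because the flow preserves measure and commutes
with translations along $\ee$.
\end{proof}

From now on $\Phi=\vartheta\ee\in\cU$, $\eta\in(0,1)$ and $S\ge1$ are fixed, $r$ is large, and
\[
\delta=r^{-3/5},\qquad\ell=\log r .
\]
Constants may depend on $Q,\Phi,\eta,S$, but not on $r$ or on the solution.

\begin{lemma}\label{path}
There is a continuous, piecewise smooth path $U:[0,S+\delta]\to H$ with $U(0)=0$ which has
the following properties, where $h:=\partial_tU+AU+B(U,U)$.

{\rm(a)} On $[0,S]$, $U=\alpha(t)\vartheta_*\ee$ with $0\le\alpha\le r=\alpha(S)$.

{\rm(b)} On $[S,S+\delta]$, $\|U(t)\|_{C^j}\le C_jr$ for every $j$, and
$|h|+|h|_0\le C\delta^{-2}$.

{\rm(c)} $|U(S+\delta)-r\Phi|\le\eta r$.

{\rm(d)} The action is
$\displaystyle J:=\frac12\int_0^{S+\delta}|h|_0^2\,dt
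=\frac{\beta r^2}{1-e^{-2\lambda_*S}}+O(r^{9/5})$.
\end{lemma}

\begin{proof}
On $[0,S]$ take $\alpha(t)=r\sinh(\lambda_*t)/\sinh(\lambda_*S)$. Then $B(U,U)=0$ and
$h=r\lambda_*e^{\lambda_*t}\vartheta_*\ee/\sinh(\lambda_*S)$, whose action is the first term
in (d).

Take $Z,\theta$ from Lemma~\ref{rearr} with $\eta/2$ in place of $\eta$. Let $Z'=P_nZ$, and
let $\theta'$ solve
\[
\partial_\tau\theta'+Z'\cdot\nabla\theta'=\delta\Delta\theta',\qquad\theta'(0)=\vartheta_* .
\]
The $L^2$ estimate for $\theta'-\theta$ gives
\[
|\theta'(1)-\theta(1)|_{L^2}\le\int_0^1\big(|Z'-Z|\,\|\nabla\theta\|_{L^\infty}
+\delta|\Delta\theta|_{L^2}\big)d\tau\le\eta/2,
\]
if $n$ is fixed large enough and then $r$ is large. By the usual Sobolev estimates, all
spatial derivatives of $\theta'$ are bounded uniformly in $\delta$. For $t=S+\delta\tau$ put
\[
U(t)=r\,\theta'(\tau)\,\ee+\delta^{-1}Z'(\tau).
\]
Since $\ee\cdot\nabla$ annihilates $\theta'$ and $Z'$, the component of the equation along
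$\ee$ holds without any force, and
\[
h=\delta^{-2}\big(\partial_\tau Z'+B(Z',Z')\big)+\delta^{-1}AZ' .
\]
This force has a fixed finite set of modes. So (b) and (c) hold, and the action on
$[S,S+\delta]$ is $O(\delta^{-3})=O(r^{9/5})$.
\end{proof}

Let $g$ be a progressively measurable process such that $\int_0^{\bar t}|g|_0^2dt$ has a
deterministic bound. By Girsanov's theorem \cite{DZ},
$W^g=W-\e^{-1/2}\int_0^\cdot g\,dt$ is a $Q$-Wiener process on $[0,\bar t]$ under an
equivalent probability $\PP^g$. This probability agrees with $\PP$ at time zero, and
\begin{equation}\label{Gir}
\frac{d\PP}{d\PP^g}=\exp\Big(-\frac1{\sqrt\e}\int_0^{\bar t}(g,dW^g)_0
-\frac1{2\e}\int_0^{\bar t}|g|_0^2\,dt\Big).
\end{equation}
The next result says that following $U$ costs hardly more than its action. It is proved in
Section~\ref{App}.

\begin{prop}\label{stab}
Assume {\bf (A)} or {\bf (B)}, and extend $U$ and $h$ by zero to negative times. There are a
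deterministic time $t_*=t_*(r)\ge0$ and a progressively measurable process $f$ on
$[0,\bar t]$, where $\bar t=t_*+S+\delta$, such that $\int_0^{\bar t}|f|_0^2dt\le r^2/\ell$
and, for $g=h(\cdot-t_*)+f$,
\[
\PP^g\Big(\sup_{0\le t\le S+\delta}|u(t_*+t)-U(t)|\le1\Big)\to1\qquad\text{as }r\to\infty.
\]
\end{prop}

\noindent{\bf Proof of Theorem \ref{main}:}

\smallskip\noindent{\bf Step 1: The probability of a tube.}
For $g$ as in Proposition~\ref{stab} we have $\frac12\int|g|_0^2dt\le J'$, with a
deterministic $J'=J+o(r^2)$. By Chebyshev's inequality,
$\e^{-1/2}\int(g,dW^g)_0\le2\sqrt{2J'/\e}$ with $\PP^g$-probability at least $3/4$. By
\eqref{Gir}, for large $r$ the event in Proposition~\ref{stab} therefore has
$\PP$-probability at least $\frac12\exp(-J'/\e-2\sqrt{2J'/\e})$. Since $u$ is stationary and
$\e/r^2\to0$,
\begin{equation}\label{tube}
\liminf\frac\e{r^2}\log\PP\Big(\sup_{0\le t\le S+\delta}|u(t)-U(t)|\le1\Big)
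\ge-\frac\beta{1-e^{-2\lambda_*S}} .
\end{equation}

\smallskip\noindent{\bf Step 2: Proof of (i)--(iii).}
All upper bounds follow from Proposition~\ref{upper} and Markov's inequality. By
\eqref{tube}, Lemma~\ref{path}(c) and stationarity, letting $S\to\infty$, we get
\[
\liminf\frac\e{r^2}\log\PP\big(|u(0)-r\Phi|<2\eta r\big)\ge-\beta .
\]
Both regimes are unchanged when $r$ is multiplied by a constant $\rho>0$. This proves (i).

For (ii), note that the open set $\{y:|\psi(D)y|>1\}$ contains $\rho\Phi_k$ whenever
$\rho|\psi(k)|>1$.

For (iii), we may assume that $k_*\in\Sigma$. Choose $k\notin\Sigma$ and apply
Lemma~\ref{rearr} to $\Phi_k$. Along the curve $\theta(\tau)\ee\in\cU$, the number
$|P_\Sigma(\theta(\tau)\ee)|$ moves continuously from $1$ to a value below $\eta$. Thus the
pairs $(|P_\Sigma y|^2,|y-P_\Sigma y|^2)$ with $y=\rho\Phi$, $\rho>0$, $\Phi\in\cU$, are dense
in $[0,\infty)^2$. The lower bound now follows from (i).

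\smallskip\noindent{\bf Step 3: Proof of (iv).}
It\^o's formula for the finite dimensional process $y=P_nu$ gives
\[
\Pi\le|u(0)|^2+\e T\Tr Q+2\sqrt\e\int_0^T(y,dW)-2\int_0^T\|y\|^2dt .
\]
For $\lambda<\beta$ we have $\|y\|^2\ge\lambda(Qy,y)$. So the exponential of $\lambda/\e$
times the last two terms is dominated by an exponential local martingale. Hence
$\EE e^{\lambda\Pi/\e}\le C_\lambda e^{\lambda T\Tr Q}$, which gives the upper bound.

For the lower bound take $\Phi=\Phi_k$ with $|k|>n$, and $S\ge T$. We compute the flux over
$[S+\delta-T,S+\delta]$ on the event in \eqref{tube}. Write $u=U+z$ with $|z|\le1$, and recall
that $|(B(y_1,y_2),P_ny_3)|\le C_n|y_1||y_2||y_3|$. For $t\le S$ we have $P_nU=U$ and
$B(U,U)=0$. By \eqref{as}, all terms of $(B(u,u),P_nu)$ which contain $U$ at least twice
vanish, so this part of the flux is $O(r)$. On $[S,S+\delta]$, replacing $u$ by $U$ produces
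an error $O(\delta r^2)$, and
\begin{align*}
2\int_S^{S+\delta}(B(U,U),P_nU)\,dt
&=r^2-|P_nU(S+\delta)|^2+2\int_S^{S+\delta}(h-AU,P_nU)\,dt\\
&\ge(1-\eta^2)r^2-C(r/\delta+\delta r^2).
\end{align*}
So the flux is at least $(1-\eta^2-o(1))r^2$. Use stationarity and \eqref{tube}, multiply $r$
by a suitable constant, and let $\eta\to0$ and $S\to\infty$.\hfill$\Box$

\section{Appendix: Proof of the stabilization estimate}\label{App}

This section proves Proposition~\ref{stab}. We write $U,h$ for the shifted functions
$U(\cdot-t_*)$, $h(\cdot-t_*)$, and work under $\PP^g$ with $g=h+f$. The difference $z=u-U$
satisfies
\begin{equation}\label{zeq}
dz+\big[Az+B(U,z)+B(z,U)+B(z,z)\big]dt=f\,dt+\sqrt\e\,dW^g .
\end{equation}
This equation holds in $H^{-3}$, because $|B(z,z)_k|\le|k||z|^2$. The relative energy
$\tilde E=E-2(u,U)+|U|^2$ satisfies $\tilde E\ge|z|^2$, with equality for almost every $t$.
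Combining \eqref{energy} with the equation tested against $U$, and using \eqref{as}, we obtain
\begin{equation}\label{rel}
d\tilde E\le\big[-2\|z\|^2-2(B(z,U),z)+2(f,z)+\e\Tr Q\big]dt+2\sqrt\e\,(z,dW^g).
\end{equation}

In regime {\bf (B)} take $t_*=0$ and $f=0$. Since $\|\nabla U\|_{L^\infty}\le Cr$, the process
$e^{-2Crt}\tilde E(t)+\e(\bar t-t)\Tr Q$ is a nonnegative supermartingale, with initial
expectation $O(\e)$. Hence $\PP^g(\sup\tilde E>1)\le C\e e^{C'r}\to0$, as required. In the
rest of the section we assume {\bf (A)}.

\medskip\noindent{\bf Step 1: The weights and the feedback.}
Set
\[
s=m-\tfrac32\ge\tfrac72,\qquad M=r^{1.01},\qquad L=\sqrt M,\qquad
K_0=r^{1/(4m)},\qquad N_0=r^{0.32}.
\]
We divide $[0,\bar t]$ into five consecutive phases, closed on the left. They carry
deterministic parameters $\sigma(t)\in[0,s]$ and $K(t)\in[1,L]$.
\begin{itemize}
\item[I.] $\sigma=0$, and $K$ grows from $1$ to $K_0$ according to $\dot K=K^3/\ell$.
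\item[II.] $K=K_0$, and $\sigma$ grows from $0$ to $s$ at unit speed. Afterwards $\sigma=s$.
\item[III.] $K$ grows from $K_0$ to $L$ according to $\dot K=K^3/\ell$. The end of this phase
defines $t_*$.
\item[IV.] On $[t_*,t_*+S)$ there is a further parameter $N(t)\in[N_0,L]$, and
$K^s=N^{s+2}/M$. At first $N=N_0$. Then $N$ grows according to $\dot N=NK^2/\ell$, so as to
reach $L$ at time $t_*+S$.
\item[V.] On $[t_*+S,\bar t]$, $K=L$.
\end{itemize}
Thus $\bar t=O(\ell)$, $U=0$ in phases I--III, and $U$ is a plane shear flow in phase IV. In
that phase
\begin{equation}\label{sizes}
r^{0.2}\le K\le N,\qquad \frac{N^{s-1}}{K^s}=\frac M{N^3}\le r^{0.05},\qquad
\frac{L^{3/2}}{K^s}\le r^{0.01}.
\end{equation}
In particular the growth of $N$ takes a time at most $\ell^2r^{-0.4}<S$. Let $\chi(t)$ be the
indicator of phase IV.

Let $\nn=k_*/|k_*|$, $v_k=z_k\cdot\nn$ and $d_k=|k-(k\cdot\nn)\nn|$. The projection of $\nn$
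on $k^\perp$ has length $d_k/|k|$. Let $\pi$ be the orthogonal projection in $H$ which keeps,
for each $k$, the component of $z_k$ along this vector. That component is
\[
w_k=|k|\,v_k/d_k,\qquad\text{so that}\quad|v_k|\le|w_k|\le|z_k| .
\]
If $d_k=0$, then $v_k=0$, and we set $(\pi z)_k=0$ and $w_k=0$. Define Fourier multipliers
$a$ and (in phase IV) $b$ by
\[
a_k=(|k|\wedge K)^\sigma,\qquad b_k=(|k|\wedge N)^{s-1}\,|k|\,\big(1\wedge L/|k|\big)^4 .
\]
Both are bounded by $(|k|\wedge L)^s$. With $G=a^2+\chi b^2\pi$, put
\begin{align*}
Y&=(Gz,z)+K^{2\sigma}(\tilde E-|z|^2),\\
\cD&=\sum_k\big(|k|^2+M1_{\{|k|\le2K\}}\big)a_k^2|z_k|^2
+\chi\sum_k\big(|k|^2+M1_{\{|k|\le2N\}}\big)b_k^2|w_k|^2 .
\end{align*}
Then $Y\ge(Gz,z)\ge|z|^2$ for all $t$, and $\cD\ge K^2(Gz,z)=K^2Y$ for almost all $t$. The
feedback is
\begin{equation}\label{fb}
\hat f=-MP_{2K}z-\chi M\pi P_{2N}z+\chi B(P_Nz,U).
\end{equation}
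Its last term cancels the lift-up effect at low frequencies. In phase IV we have
$z\cdot\nabla U=(z\cdot\nn)\,\partial_\nn U$, whence
\begin{equation}\label{lift}
|B(z,U)_k|\le Cr\sum_{p=k\pm k_*}|w_p| .
\end{equation}
Condition {\bf (C2)}, \eqref{lift} and the identity $2m-2s=3$ give
\begin{equation}\label{cost}
|\hat f|_0^2\le CM\,\Gamma\,\cD,\qquad
\Gamma:=\begin{cases}N^3&\text{in phase IV},\\ K^{2m-2\sigma}&\text{otherwise}.\end{cases}
\end{equation}
They also give $\e\Tr(QG)\le\Theta$, where $\Theta:=C_1\e\ell$ for a constant $C_1$. Finally,
let $X=K^2Y$ and
\[
\tau_1=\inf\{t\le\bar t:X(t)\ge8\Theta\ell\},\qquad
\tau_2=\inf\Big\{t\le\bar t:\int_0^t|\hat f|_0^2\,dt'\ge r^2/\ell\Big\},
\]
with $\inf\emptyset=\infty$. We take $\tau=\tau_1\wedge\tau_2\wedge\bar t$ and
$f=\hat f\,1_{[0,\tau]}$. All these processes are functions of the given solution $(u,E)$, so
no new equation has to be solved.

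\medskip\noindent{\bf Step 2: The linear terms.}
We claim that, for $z\in V$,
\begin{equation}\label{lin}
\big|\big(B(U,z)+B(z-\chi P_Nz,U),Gz\big)\big|\le C\frac rM\,\cD .
\end{equation}
In phases I--III there is nothing to prove. For nonzero $p$, $j$ and $k=p+j$ we have
\begin{equation}\label{symb}
a_k\le C|j|^sa_p,\qquad |p|\,|a_k-a_p|\le C|j|^{s+1}a_p .
\end{equation}
The second bound follows from the mean value theorem if $|j|\le|p|/2$, and from the first
bound otherwise. By \eqref{as},
\begin{equation}\label{comm}
(B(U,z),a^2z)=\big(aB(U,z)-B(U,az),az\big).
\end{equation}
In phase V, \eqref{symb} and \eqref{comm} bound the left side of \eqref{lin} by
$C\sum_j|j|^{s+1}|U_j|\,|az|^2\le Cr|az|^2$. This suffices, because $K^2=M$ there.

Now consider phase IV, where $U$ has only the modes $\pm k_*$. Sums over $(k,p)$ below run
over $p=k\pm k_*$. There are four terms.

\smallskip\emph{Transport against $a^2z$.} In \eqref{comm} only pairs with
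$|k|\wedge|p|<K$ contribute. So this term is at most
$Cr\sum_{|k|\le2K}a_k^2|z_k|^2\le C(r/M)\cD$.

\smallskip\emph{Lift-up against $a^2z$.} By \eqref{lift},
\[
|(B(z-P_Nz,U),a^2z)|\le Cr\sum_{|p|>N}K^s|w_p|\,a_k|z_k| .
\]
If $N<|p|\le L$, then $K^s=N^{s+2}/M\le|p|^2b_p/M$. If $|p|>L$, then
$K^s|w_p|\le|p|^2a_p|z_p|/M$. Since $|p|\le C|k|$, Schwarz's inequality again gives the bound
$C(r/M)\cD$.

\smallskip\emph{The cancelled part against $b^2\pi z$.} By \eqref{lift},
\[
|(B(P_Nz,U),b^2\pi z)|\le Cr\sum_{|k|\le2N}b_k^2|w_k|^2\le C(r/M)\cD .
\]

\smallskip\emph{The full linearization against $b^2\pi z$.} Let
$\mathcal Lz=B(U,z)+B(z,U)$. Before the Leray projection, the mode $p=k\mp k_*$ contributes
to $(\mathcal Lz)_k$ the vector
\[
\xi=\frac{i\alpha}{\sqrt2}\big[(\ee\cdot k)\,z_p\pm|k_*|\,v_p\,\ee\big].
\]
Since $k\cdot z_p=\pm|k_*|v_p$, the $\nn$-component of its projection on $k^\perp$ is
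\[
\nn\cdot\xi-\frac{(k\cdot\nn)(k\cdot\xi)}{|k|^2}
=\frac{i\alpha}{\sqrt2}(\ee\cdot k)\Big(1\mp\frac{2k\cdot k_*}{|k|^2}\Big)v_p
=\frac{i\alpha}{\sqrt2}(\ee\cdot k)\frac{|p|^2-\lambda_*}{|k|^2}\,v_p .
\]
This expression involves only $v$, which is the Orr--Sommerfeld structure. We have $d_p=d_k$
and $\ee\cdot p=\ee\cdot k$, and $\operatorname{Re}(i\bar w_kw_p)$ is antisymmetric in
$(k,p)$. Therefore
\[
(\mathcal Lz,b^2\pi z)=\frac\alpha{2\sqrt2}\sum_{(k,p)}(\ee\cdot k)\,c_{kp}
\operatorname{Re}(i\bar w_kw_p),\qquad
c_{kp}=\frac{b_k^2(|p|^2-\lambda_*)-b_p^2(|k|^2-\lambda_*)}{|k||p|}.
\]
Since $b_k$ is a continuous piecewise power function of $|k|$, we always have
$|c_{kp}|\le Cb_kb_p/|k|$. If $|k|,|p|\in[N,L]$, then $b_k/|k|=b_p/|p|$, the leading terms
cancel, and $|c_{kp}|\le Cb_kb_p/|k|^3$. Consequently
\[
|(\mathcal Lz,b^2\pi z)|\le Cr\sum_k\big(1_{\{|k|\le2N\}}+1_{\{|k|\ge L/2\}}
+|k|^{-2}1_{\{|k|>2N\}}\big)b_k^2|w_k|^2
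\le C\Big(\frac rM+\frac r{N^4}\Big)\cD .
\]
As $N^4\ge r^{1.28}\ge M$, this proves \eqref{lin}.

\medskip\noindent{\bf Step 3: The nonlinear term.}
In phase I we have $G=Id$, so $(B(z,z),Gz)=0$. We claim that in the other phases, for
$z\in V$,
\begin{equation}\label{nonlin}
|(B(z,z),Gz)|\le C\,(KY)^{1/2}\,\cD .
\end{equation}

Let $\phi=(a^2-K^{2\sigma})z$, which has only modes $|k|<K$, and let $y=P_{2K}z$. By
\eqref{as}, $(B(z,z),a^2z)=(B(z,z),\phi)$. In $(B(z,z)-B(y,y),\phi)$ one of the two
interacting frequencies exceeds $2K$, so both exceed $K$. This term is thus at most
\[
C\|\nabla\phi\|_{L^\infty}|z-P_Kz|^2\le CK^{5/2+2\sigma}|z|\,|z-P_Kz|^2
\le CK^{5/2}|z|\,|az|^2 .
\]
Using $a_{p+j}\le C(a_p+a_j)$ and Young's inequality for convolutions, we also get
\[
|(B(y,y),\phi)|=|(aB(y,y),ay)|\le CK\Big(\sum_k|y_k|\Big)|ay|^2\le CK^{5/2}|z|\,|az|^2 .
\]
Since $|z|^2\le Y$ and $K^2|az|^2\le\cD$, this gives \eqref{nonlin} for the part $a^2$ of $G$.

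In phase IV let $\zeta_k=|z_k|$. Since $|B(z,z)_k|\le|k|(\zeta*\zeta)_k$,
\[
|(B(z,z),b^2\pi z)|\le\cD^{1/2}\,\|b\,(\zeta*\zeta)\|_{l^2}.
\]
By \eqref{sizes}, $b_k\le r^{0.05}|k|a_k$. In $(\zeta*\zeta)_k=\sum_{p+j=k}\zeta_p\zeta_j$ it
suffices to consider $|j|\le|p|$, and then $|k|a_k\le C|p|a_p$. The terms with $|j|\le L$
contribute to the $l^2$ norm at most
\[
Cr^{0.05}\,\|az\|\sum_{|j|\le L}\zeta_j
\le Cr^{0.05}\big(1+L^{3/2}K^{-s}\big)\,Y^{1/2}\cD^{1/2}.
\]
Here we used $\sum_{|j|\le L}a_j^{-2}\le C(1+L^3K^{-2s})$. The terms with $|j|>L$ contribute
at most
\[
C\|b\|_{l^2}\,|z-P_Lz|^2\le CN^{s-1}L^{5/2}\,\frac{Y^{1/2}\cD^{1/2}}{K^{2s}L}.
\]
By \eqref{sizes}, both bounds are at most
$Cr^{0.06}Y^{1/2}\cD^{1/2}\le C(KY)^{1/2}\cD^{1/2}$. This proves \eqref{nonlin}.

\medskip\noindent{\bf Step 4: The Lyapunov inequality.}
We have $Y=K^{2\sigma}\tilde E+((G-K^{2\sigma})z,z)$. For fixed $r$, the symbol of
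$G-K^{2\sigma}$ is $O(|k|^{-6})$, so the last quadratic form is continuous on $H^{-3}$. Within
each phase it is also Lipschitz in time. We apply It\^o's formula to this form, using
\eqref{zeq}, and we apply \eqref{rel} to $\tilde E$. For almost every $t$ we have $z\in V$ and
$\tilde E=|z|^2$. Hence, within each phase and up to time $\tau$,
\[
dY\le\Big[(\dot Gz,z)-2\cD-2\big(B(U,z)+B(z-\chi P_Nz,U)+B(z,z),Gz\big)+\Theta\Big]dt+dI,
\]
where $dI=2\sqrt\e\,(Gz,dW^g)$ and $d\langle I\rangle\le4\Theta Y\,dt$. Here we used that $A$
and the two damping operators in \eqref{fb} are nonnegative and commute with $a$, $b$ and
$\pi$.

By the choice of the phases, the logarithmic time derivatives of $a_k$, $b_k$, $K$ and
$\Gamma$ are at most $CK^2/\ell$. In particular $(\dot Gz,z)\le C\cD/\ell$. Next, $r/M\to0$ in
\eqref{lin}. Finally, outside phase I and before $\tau_1$,
\[
KY=X/K\le8\Theta\ell/K_0\le C\ell^2r^{\frac1{20m}-\frac1{4m}}\to0
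\]
in \eqref{nonlin}. So the expression in square brackets is at most $-(2-o(1))\cD+\Theta$. For
large $r$ it follows that, within each phase and up to time $\tau$,
\begin{equation}\label{lyap}
d(\varphi Y)\le\varphi\,(\Theta-\cD)\,dt+\varphi\,dI\qquad
\text{for }\varphi=K^2\text{ and for }\varphi=\Gamma .
\end{equation}

\medskip\noindent{\bf Step 5: The stopping times.}
The process $X$ has no upward jumps between phases. Indeed, the parameters are continuous
through phases I--III. At the start of phase IV, $Y$ at most doubles, while $K^2$ drops from
$M$ to at most $N_0^2\le M/2$. At the start of phase V, $K$ is continuous and a nonnegative
term is removed. Therefore \eqref{lyap} with $\varphi=K^2$ holds on all of $[0,\tau]$. Since
$\cD\ge X$ for almost every $t$, It\^o's formula gives, up to a local martingale,
\[
d\,e^{X/(4\Theta)}\le\frac{K^2}4\,e^{X/(4\Theta)}\Big(1-\frac X{2\Theta}\Big)dt\le M\,dt .
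\]
We have $X(0)=|u(0)|^2$, and $\PP^g(X(0)>\Theta)\le C/\ell$ by Proposition~\ref{upper}. On the
event $\{\tau=\tau_1\}$, right continuity gives $e^{X(\tau)/(4\Theta)}\ge r^2$. Hence
\begin{equation}\label{t1}
\PP^g(\tau=\tau_1)\le\frac C\ell+\frac{e^{1/4}+M\bar t}{r^2}\to0 .
\end{equation}

Let $[t',t'')$ be one of the phases. On $\{\tau>t'\}$ we have
$Y(t')\le8\Theta\ell/K(t')^2$. So \eqref{lyap} with $\varphi=\Gamma$ yields
\[
\EE^g\int_{t'\wedge\tau}^{t''\wedge\tau}\Gamma\cD\,dt
\le8\Theta\ell\,\frac{\Gamma(t')}{K(t')^2}+\Theta\int_{t'}^{t''}\Gamma\,dt .
\]
The two deterministic quantities on the right are bounded as follows:
\[
\begin{array}{c|cccc}
\text{phase}&\text{I, II}&\text{III}&\text{IV}&\text{V}\\ \hline
\Gamma(t')/K(t')^2&r^{1/2}&K_0&N_0^3&L\\
\int\Gamma\,dt&C\ell r^{1/2}&\ell L&SN_0^3+\ell L\,(M/N_0^2)^{2/s}&\delta L^3
\end{array}
\]
For phase IV we used that $N^3dt=\ell\,(M/N^2)^{2/s}dN$ while $N$ grows. Now
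$N_0^3=r^{0.96}$, $\delta L^3=r^{0.915}$ and $L(M/N_0^2)^{2/s}\le r^{0.72}$. So every entry is
$O(r^{0.96})$. By \eqref{cost}, and since $\e=O(r^{0.01})$,
\[
\EE^g\int_0^\tau|\hat f|_0^2\,dt\le CM\,\Theta\,\ell\,r^{0.96}\le C\ell^2r^{1.98}.
\]
Markov's inequality gives $\PP^g(\tau=\tau_2)\le C\ell^3r^{-0.02}\to0$.

Together with \eqref{t1}, this shows that $\tau_1=\tau_2=\infty$ with $\PP^g$-probability
tending to one. On that event, throughout phases IV and V,
\[
|z|^2\le X/K^2\le8\Theta\ell\,r^{-0.4}\le1 .
\]
The bound $\int_0^{\bar t}|f|_0^2dt\le r^2/\ell$ holds by the definition of $\tau_2$.
Proposition~\ref{stab} is proved.\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{BG} Y.~Brenier and W.~Gangbo, $L^p$ approximation of maps by diffeomorphisms,
\emph{Calc. Var. Partial Differential Equations} {\bf 16} (2003), 147--164.

\bibitem{BDL} E.~Bru\`e and C.~De~Lellis, Anomalous dissipation for the forced 3D
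Navier--Stokes equations, \emph{Comm. Math. Phys.} {\bf 400} (2023), 1507--1533.

\bibitem{BC} Z.~Brze\'zniak and S.~Cerrai, Large deviations principle for the invariant
measures of the 2D stochastic Navier--Stokes equations on a torus, \emph{J. Funct. Anal.}
{\bf 273} (2017), 1891--1930.

\bibitem{BCF} Z.~Brze\'zniak, S.~Cerrai and M.~Freidlin, Quasipotential and exit time for 2D
stochastic Navier--Stokes equations driven by space time white noise, \emph{Probab. Theory
Related Fields} {\bf 162} (2015), 739--793.

\bibitem{CP} S.~Cerrai and N.~Paskal, Large deviations principle for the invariant measures of
the 2D stochastic Navier--Stokes equations with vanishing noise correlation,
arXiv:2012.14953.

\bibitem{CM} I.~Chueshov and A.~Millet, Stochastic 2D hydrodynamical type systems: well
posedness and large deviations, \emph{Appl. Math. Optim.} {\bf 61} (2010), 379--420.

\bibitem{DZ} G.~Da~Prato and J.~Zabczyk, \emph{Stochastic Equations in Infinite Dimensions},
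Cambridge University Press, 1992.

\bibitem{DM} R.~DiPerna and A.~Majda, Oscillations and concentrations in weak solutions of the
incompressible fluid equations, \emph{Comm. Math. Phys.} {\bf 108} (1987), 667--689.

\bibitem{EP} T.~Ellingsen and E.~Palm, Stability of linear flow, \emph{Phys. Fluids} {\bf 18}
(1975), 487--488.

\bibitem{FKLM} G.~Falkovich, I.~Kolokolov, V.~Lebedev and A.~Migdal, Instantons and
intermittency, \emph{Phys. Rev. E} {\bf 54} (1996), 4896--4907.

\bibitem{FL} G.~Falkovich and V.~Lebedev, Single-point velocity distribution in turbulence,
\emph{Phys. Rev. Lett.} {\bf 79} (1997), 4159--4161.

\bibitem{FG} F.~Flandoli and D.~G\c atarek, Martingale and stationary solutions for stochastic
Navier--Stokes equations, \emph{Probab. Theory Related Fields} {\bf 102} (1995), 367--391.

\bibitem{GHW} B.~Gess, D.~Heydecker and Z.~Wu, Landau--Lifshitz--Navier--Stokes equations:
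large deviations and relationship to the energy equality, arXiv:2311.02223.

\bibitem{GMR} N.~Glatt-Holtz, J.~Mattingly and G.~Richards, On unique ergodicity in nonlinear
stochastic partial differential equations, \emph{J. Stat. Phys.} {\bf 166} (2017), 618--649.

\bibitem{GGS} T.~Grafke, R.~Grauer and T.~Sch\"afer, The instanton method and its numerical
implementation in fluid mechanics, \emph{J. Phys. A} {\bf 48} (2015), 333001.

\bibitem{KS} S.~Kuksin and A.~Shirikyan, \emph{Mathematics of Two-Dimensional Turbulence},
Cambridge University Press, 2012.

\bibitem{Lan} M.~Landahl, A note on an algebraic instability of inviscid parallel shear flows,
\emph{J. Fluid Mech.} {\bf 98} (1980), 243--251.

\bibitem{LTZ} Y.~Liu, B.~Tang and R.~Zhang, Large deviation principles for the stationary
solutions and invariant measures of a class of SPDE with locally monotone coefficients,
arXiv:2604.22461.

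\bibitem{Mar} D.~Martirosyan, Large deviations for invariant measures of white-forced 2D
Navier--Stokes equation, arXiv:1602.06605.

\bibitem{Rom} M.~Romito, An almost sure energy inequality for Markov solutions to the 3D
Navier--Stokes equations, arXiv:0902.1407.

\bibitem{SH} P.~Schmid and D.~Henningson, \emph{Stability and Transition in Shear Flows},
Springer, 2001.

\bibitem{SGMG} T.~Schorlepp, T.~Grafke, S.~May and R.~Grauer, Spontaneous symmetry breaking for
extreme vorticity and strain in the 3D Navier--Stokes equations, arXiv:2107.06153.

\end{thebibliography}
\end{document}
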